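\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\hd}{\widehat\delta}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}

\title{\Large\textbf{Joint law of the meeting levels of squared Bessel flow lines of all dimensions}}
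\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, Wang and Yu proved that the level at which a squared Bessel (BESQ) flow line of fixed dimension meets a reference line is a Markov process in the starting level. We let the starting level and the dimension vary together, and compute all finite-dimensional distributions of the resulting field, including the case where the lines cross. The answer is a product of explicit weights over the cells cut out by the lines. The field is Markov along every monotone sequence of parameters, with a transition function in closed form. For lines coming from the left, it is Markov along no other sequence. The product formula and the Markov property extend to all branching mechanisms with almost sure extinction. As an application, we obtain the joint law of the local times at which skew Brownian motions with arbitrary starting points and skewness parameters meet a given one.
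\end{abstract}

{\bf Classification}. 60J60, 60J80, 60J55, 60H10.

{\bf Keywords}. Squared Bessel process, stochastic flow, branching process with immigration, skew Brownian motion.

\section{Introduction}

Let $\cW$ be a white noise on $\R_+\times\R$. The flow line of drift $\delta$ issued from the point $(\ell,r)$ is the strong solution of
\begin{equation}\label{eq:besq}
S_x=\ell+2\int_r^x\cW([0,S_y],\dd y)+\delta(x-r),\qquad x\ge r,
\end{equation}
stopped at $0$ if $\delta<0$. It is a ${\rm BESQ}^\delta$ process. We call $x$ the level and $\{0\}\times\R$ the axis. Dual lines run towards decreasing levels. They are defined in the same way from $-\cW^*$, where $\cW^*$ is the image of $\cW$ under $(\ell,x)\mapsto(\ell,-x)$.

Fix $\hd>0$ and $\kappa\in\R$, and let $Y$ be the flow line of drift $\hd$ issued from $(0,0)$. Following A\"id\'ekon, Wang and Yu \cite{AWY}, we consider three families of lines which meet $Y$. Each line is issued from a point $(0,r)$ and is indexed by $p=(r,\delta)$.
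\begin{itemize}
\item \emph{Left lines}: $p\in\sL:=\{r>0,\ \delta>\max(0,\hd-2)\}$. The line $S^p$ has drift $\delta$, and $U(p):=\inf\{x\ge r: S^p_x=Y_x\}$.
\item \emph{Right lines}: $p\in\sR:=\{r<0,\ -\kappa<\delta<\hd+2\}$. The line $S^p$ has drift $\delta+\kappa$ below level $0$ and $\delta$ above, and $U(p):=\inf\{x\ge0: S^p_x=Y_x\}$.
\item \emph{Dual lines}: $p\in\sD:=\{r>0,\ \delta>\max(0,2-\hd)\}$. The dual line $(S^{*p}_x,\,x\le r)$ has drift $\delta$, and $V(p):=\sup\{x\in[0,r]: S^{*p}_x=Y_x\}$.
\end{itemize}
Theorems 1.1--1.3 of \cite{AWY} state that, \emph{for fixed $\delta$}, each of these three meeting levels is a Markov jump process in $|r|$. (The third picture is drawn upside down there.) The processes are described by the law of their first jump and by their marginals. In particular, writing $\cB(a,b)$ for the beta distribution,
\begin{equation}\label{eq:marg}
\frac r{U(p)}\sim\cB\Big(\frac{2-\hd+\delta}2,\frac{\hd}2\Big)\ \text{ on }\sL,\qquad
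\frac{r-V(p)}r\sim\cB\Big(\frac{\hd}2,\frac\delta2\Big)\ \text{ on }\sD,
\end{equation}
see \cite[Theorems 4.3 and 4.8]{AWY}.

In this paper we determine the law of $U$ and $V$ as fields in both parameters, in the sense of finite-dimensional distributions. Lines of equal drift are ordered, whereas lines of different drifts may cross.

\bigskip

We begin with the families which remain ordered. For $p=(r,\delta)$ and $p'=(r',\delta')$, write $p\preceq p'$ if
\[
r\le r',\ \delta\ge\delta'\ \text{ on }\sL;\qquad r\ge r',\ \delta\le\delta'\ \text{ on }\sR;\qquad r\le r',\ \delta\le\delta'\ \text{ on }\sD,
\]
and $p\prec p'$ if moreover $p\ne p'$. We say that a field $F$ has the \emph{splitting property} if, for every $p$, the families $(F(q),\,q\preceq p)$ and $(F(q),\,q\succeq p)$ are independent given $F(p)$. Such a field is Markov along every monotone path. Let $\NB(\theta,\rho)$ be the negative binomial distribution with generating function $s\mapsto(\frac{1-\rho}{1-\rho s})^\theta$. When $N$ is random, $\cB(a,g+N)$ denotes the corresponding mixture of beta distributions, $\cB(a,0)$ being the Dirac mass at $1$.

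\begin{theorem}\label{t:left}
Consider the field $(U(p),\,p\in\sL)$.
\begin{enumerate}[(i)]
\item It has the splitting property.
\item Let $p\prec p'$. Conditionally on $U(p)=z$, with $b:=\min(z,r')$ and $c:=\max(z,r')$,
\[
\frac{c-b}{U(p')-b}\sim\cB\Big(\frac{2-\hd+\delta'}2,\ g+N\Big),\qquad N\sim\NB\Big(\frac\delta2,\frac{b-r}{c-r}\Big),
\]
where $g=\frac{\delta-\delta'}2$ if $z>r'$ and $g=\frac{\hd}2$ if $z<r'$.
\item Let $n\ge3$ and let $p_1,\dots,p_n\in\sL$ be distinct. Then $(U(p_1),\dots,U(p_n))$ is a Markov chain if and only if $p_1\prec\dots\prec p_n$ or $p_1\succ\dots\succ p_n$.
\end{enumerate}
\end{theorem}

For $\delta=\delta'$, statement (ii) is the transition function of the process of \cite[Theorem 1.1]{AWY}. The term $N=0$ gives the holding time found there, and the term $N=1$ gives the law of the jump.

\begin{theorem}\label{t:rightdual}
The fields $(U(p),\,p\in\sR)$ and $(V(p),\,p\in\sD)$ have the splitting property. Let $p\prec p'$.
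\begin{enumerate}[(i)]
\item On $\sR$, conditionally on $U(p)=z$,
\[
\frac{z-r}{U(p')-r}\sim\cB\Big(\frac{2-\delta'+\hd}2,\ \frac{\delta'-\delta}2+N\Big),\qquad N\sim\NB\Big(\frac{\delta'+\kappa}2,\frac{r-r'}{z-r'}\Big).
\]
\item On $\sD$, for $z<y<r'$,
\[
\PP(V(p')\ge y\mid V(p)=z)=\frac12+\frac1\pi\int_0^\infty{\rm Im}\,\frac{(1+is(y-r))^{\delta/2}}{(1+is(y-r'))^{\delta'/2}\,(1+is(y-z))^{(\delta+\hd)/2}}\,\frac{\dd s}s .
\]
\end{enumerate}
\end{theorem}

Complex powers are always principal values.

\bigskip

We turn to arbitrary families. It is convenient to replace dual lines by forward ones. For $x>0$ and $\eta<\min(2,\hd)$, the \emph{returning line} $(x,\eta)$ is the flow line of drift $\eta$ issued from $(Y_x,x)$. Let $H(x,\eta)$ be the level at which it hits the axis. By Lemma \ref{l:VH}, for $(r,\delta)\in\sD$ and $0<x<r$,
\begin{equation}\label{eq:VH}
\{V(r,\delta)\le x\}=\{H(x,2-\delta)>r\}\quad\text{a.s.}
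\end{equation}
Thus the law of $(U,H)$ gives the joint distribution functions of $(U,V)$.

Take finitely many distinct left, right and returning lines. The \emph{target} of a line is the axis if it is returning, and $Y$ otherwise. We stop each line on its target, and assume that
\begin{equation}\label{H}\tag{H}
\text{each returning line has a strictly smaller drift than each left line.}
\end{equation}
This condition is empty when we consider $U$ alone or $V$ alone.

Together with $Y$ and the axis, the lines cut out \emph{cells}. The \emph{dimension} $d(x)$ of a cell at level $x$ is the drift of its right side minus the drift of its left side. A cell is \emph{armed} from the first level $c$ at which $d\le0$ or one of its sides is the target of the other. It \emph{closes} at the first level $u\ge c$ at which its width vanishes; contacts below $c$ are ignored. A closing is a crossing, a coalescence or a meeting with a target. The \emph{diagram} is the list of the starts and closings in their order of occurrence, see Section \ref{s:diagram}. It takes finitely many values. For a diagram $\mathfrak d$ with $n$ closings, let $\Delta(\mathfrak d)$ be the set of $t_1<\dots<t_n$ which are placed among the starting levels as $\mathfrak d$ prescribes.

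Let $C$ be a cell which opens at $x_0$, is armed at $c$ and closes at $u$. Set $d=0$ below $x_0$. Let $x_0<\dots<x_m<u$ be the levels where $d$ jumps, let $2e_j$ be the jump at $x_j$, and let $a:=1-\frac12d(u-)$. The \emph{weight} of $C$ is
\begin{equation}\label{eq:weight}
w(C):=\frac a{2\pi}\int_\R(1+is(u-c))^{-a-1}\prod_{j=0}^m(1+is(x_j-c))^{-e_j}\,\dd s .
\end{equation}

\begin{theorem}\label{t:product}
Assume \eqref{H}. Almost surely, the level $U$ or $H$ of each line is one of the closing levels, and the diagram tells which one. If $\mathfrak d$ is a diagram in which the cells $C_1,\dots,C_n$ close in this order, then
\begin{equation}\label{eq:product}
\PP(\text{the diagram is }\mathfrak d,\ C_k\text{ closes in }\dd t_k\text{ for all }k)=\ind_{\Delta(\mathfrak d)}(t_1,\dots,t_n)\prod_{k=1}^nw(C_k)\,\dd t_k .
\end{equation}
\end{theorem}

For example, take two left lines with $r_1<r_2$ and $\delta_1<\delta_2$. On $\{r_2<u_2<u_1\}$, the density of $(U(p_1),U(p_2))$ is $\int_{r_2}^{u_2}w(C_1)w(C_2)w(C_3)\,\dd t$. Here $t$ is the level of the crossing, and the cells are as follows.
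\[
\begin{array}{c|l|l|c}
&\text{corners}&\text{successive dimensions}&\text{armed at}\\\hline
C_1&r_1,\ r_2,\ t&\delta_1,\quad\delta_1-\delta_2&r_2\\
C_2&0,\ r_1,\ t,\ u_2&\hd,\quad\hd-\delta_1,\quad\hd-\delta_2&r_1\\
C_3&t,\ u_2,\ u_1&\delta_2-\delta_1,\quad\hd-\delta_1&u_2
\end{array}
\]

\bigskip

This structure does not depend on scaling, nor on the continuity of the lines. Consider a branching mechanism
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=\alpha\lambda+\frac{\sigma^2}2\lambda^2+\int_0^\infty(e^{-\lambda h}-1+\lambda h)\,\Pi(\dd h),\qquad\alpha\ge0,\qquad\int^\infty\frac{\dd\lambda}{\Psi(\lambda)}<\infty,
\end{equation}
with $\int\min(h,h^2)\Pi(\dd h)<\infty$. These are the mechanisms for which the branching process dies out in finite time a.s., that is, for which two lines of equal drift are sure to meet. Define the function $v$ and the set $\cI$ by
\[
\int_{v(s)}^\infty\frac{\dd\lambda}{\Psi(\lambda)}=s,\qquad\cI:=\Big\{d\in\R:\ \int_0^1\exp\Big(d\int_s^1v(y)\dd y\Big)\dd s<\infty\Big\}.
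\]
We replace \eqref{eq:besq} by the equation \eqref{eq:sde} of Dawson and Li \cite{DL}. The conditions $\hd-\delta<2$, $\delta-\hd<2$ and $\eta<2$ on left, right and returning lines become $\hd-\delta\in\cI$, $\delta-\hd\in\cI$ and $\eta\in\cI$. They are necessary and sufficient for the lines to reach their targets. The BESQ case is $\Psi(\lambda)=2\lambda^2$, $v(s)=\frac1{2s}$, $\cI=(-\infty,2)$.

\begin{theorem}\label{t:general}
For every $\Psi$ as in \eqref{eq:Psi}, the field $U$ has the splitting property on $\sL$ and on $\sR$. Theorem \ref{t:product} holds with $\mu_{C_k}(\dd t_k)$ in place of $w(C_k)\dd t_k$, where $\mu_C$ is the unique probability measure on $[c,\infty)$ such that
\begin{equation}\label{eq:volterra}
\int_{[c,y)}\exp\Big(\int_{x_0}^td(x)\,v(y-x)\,\dd x\Big)\mu_C(\dd t)=1\qquad\text{for a.e. }y>c .
\end{equation}
In this equation the last dimension of $C$ is extended up to $+\infty$.
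\end{theorem}

The transition functions have the explicit Laplace transform \eqref{eq:LT}. The counterpart of the splitting property of $V$ is Proposition \ref{p:dual}.

\bigskip

Finally, let $B$ be a Brownian motion. For $0<|\beta|<1$, let $X^{r,\beta}$ be the skew Brownian motion which solves $X_t=r+\beta\ell_t(X)-B_t$, where $\ell(X)$ is the symmetric local time of $X$ at $0$. Fix $\widehat\beta\in(0,1)$ and set $\widehat X:=X^{0,\widehat\beta}$ and $\hd:=1/\widehat\beta-1$. Let $T$ be the first meeting time of $X^{r,\beta}$ and $\widehat X$. For $r\ne0$, and whenever $T$ is a.s.\ finite, define $\Lambda(r,\beta):=\widehat\beta\,\ell_T(\widehat X)$.

\begin{theorem}\label{t:skew}
\begin{enumerate}[(i)]
\item All finite-dimensional distributions of $\Lambda$, for both signs of $r$ and of $\beta$, are given by Theorem \ref{t:product}, through \eqref{eq:VH} and \eqref{eq:dictionary}.
\item Fix $r>0$ and let $s(\beta):=\frac1{2\widehat\beta}-\frac1{2\beta}$. Let $\gamma$ and $\gamma'$ be independent standard gamma subordinators. As a process in $\beta$, $\Lambda(r,\beta)/r$ is distributed as
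\[
1+\frac{\gamma'_{\hd/2}}{\gamma_{1-s(\beta)}}\quad\text{for }\beta>0\text{ with }s(\beta)<1,\qquad\quad1-\frac{\gamma'_{\hd/2}}{\gamma'_{s(\beta)}}\quad\text{for }\beta<0 .
\]
\end{enumerate}
\end{theorem}

Two points are left open. We prove the converse statement (iii) of Theorem \ref{t:left} for left lines only. Also, \eqref{H} excludes the joint law of a left line and a dual line whose drifts add up to at most $2$. This case does not occur for skew Brownian motions.

\paragraph{Related works}
The one-dimensional marginals of $\Lambda$ are due to Gloter and Martinez \cite{GM13}, after the work of Burdzy and Chen \cite{BC} on equal parameters. Markovian dependence on the skewness, for a common starting point, is studied in \cite{GM18}. The authors of \cite{AWY} point out, without giving statements, that one could vary $\delta$ with $r$ fixed and express their transition probabilities by BESQ semigroups. Our proof of the splitting property adapts their decomposition of the noise along a flow line, which refines the additivity property of \cite{PY}. For later work on these flows, in other directions, see \cite{Wang,Yu}.

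For general $\Psi$, the case of equal drifts is close to the age process of the most recent common ancestor \cite{Bi,ER}. The integral test defining $\cI$ is that of Foucart and Uribe Bravo \cite{FU}. The Laplace transform of hitting times at constant drift is in \cite{DFM,Vidmar}; we include a short derivation in the form we need. Formula \eqref{eq:tail} is a signed analogue of the distribution function of a Dirichlet mean \cite{CR}. Negative binomial mixtures of beta distributions also appear in a limit of the $q$-Hahn PushTASEP \cite{CMP}.

\paragraph{Structure of the paper}
Section \ref{s:flows} collects the facts on flow lines and hitting times. Section \ref{s:cells} proves the product formula. Section \ref{s:ordered} deals with ordered lines and completes the proofs of Theorems \ref{t:left}, \ref{t:rightdual} and \ref{t:general}. Theorem \ref{t:skew} is proved in Section \ref{s:skew}. The BESQ computations are in Appendix \ref{s:app}.

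\section{Flows of branching processes}\label{s:flows}

\subsection{Flow lines}

Unless otherwise stated, $\Psi$ is any mechanism \eqref{eq:Psi}. A \emph{noise} is a martingale measure
\[
\cM(\dd\ell,\dd x)=\sigma\cW(\dd\ell,\dd x)+\int_{h>0}h\,\widetilde{\mathcal P}(\dd\ell,\dd x,\dd h).
\]
Here $\cW$ is a white noise and $\widetilde{\mathcal P}$ is a compensated Poisson measure of intensity $\dd\ell\,\dd x\,\Pi(\dd h)$, both with respect to a filtration $(\cF_x)$. A flow line of drift $\delta(\cdot)$ is a solution of
\begin{equation}\label{eq:sde}
\dd S_x=\cM((0,S_{x-}],\dd x)+(\delta(x)-\alpha S_x)\,\dd x .
\end{equation}
Drifts are step functions, which may jump at stopping times. A line issued from the axis is extended by $0$, with drift $0$, below its starting level.

For nonnegative drifts, \eqref{eq:sde} has a pathwise unique strong solution. Moreover, the \emph{comparison principle} holds: two lines whose positions and drifts are in the same order stay in this order \cite[Theorems 2.2, 2.5 and 3.1]{DL}. For negative drifts the same is true up to the hitting time of $0$, as one sees by using the drift $\delta\min(1,S/\varepsilon)$ and letting $\varepsilon\to0$. Flow lines have no negative jumps. If $S$ is issued from $(\ell,r)$ and its drift is deterministic and nonnegative, then \cite[(3.3)]{DL} gives
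\begin{equation}\label{eq:laplace}
\E\big[e^{-v(s)S_x}\big]=\exp\Big(-\ell\,v(s+x-r)-\int_r^x\delta(y)\,v(s+x-y)\,\dd y\Big),\qquad s>0 .
\end{equation}

The function $v$ decreases from $\infty$ to $0$, and $v'=-\Psi(v)$. Since $\Psi(\lambda)/\lambda^2$ is at least $\sigma^2/2$ and tends to $\sigma^2/2$ at infinity,
\begin{equation}\label{eq:v}
s\,v(s)\le\frac2{\sigma^2},\qquad\lim_{s\to0}s\,v(s)=\frac2{\sigma^2}\in(0,\infty].
\end{equation}
In particular $\int_0v=\infty$. Letting $s\to0$ in \eqref{eq:laplace}, we see that $S_x>0$ a.s.\ whenever the drift is positive just below $x$.

The next lemma is a form of additivity; compare \cite[Proposition 3.2]{AWY} and \cite[Theorems 3.2 and 3.3]{DL}.

\begin{lemma}\label{l:split}
Let $0\le\xi^0\le\dots\le\xi^n$ be adapted c\`adl\`ag processes, where $\xi^n\equiv\infty$ is allowed. On an extension of the probability space, there are independent noises $\cM^1,\dots,\cM^n$, with respect to a common filtration containing $(\cF_x)$, with the following property. If $\xi^{k-1}$ and $S$ are flow lines of drifts $\delta$ and $\delta'$, then, as long as $\xi^{k-1}\le S\le\xi^k$, the process $S-\xi^{k-1}$ is a flow line of drift $\delta'-\delta$ driven by $\cM^k$.
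\end{lemma}

\begin{proof}
For $0<\ell\le\xi^k_{x-}-\xi^{k-1}_{x-}$, set $\cM^k(\dd\ell,\dd x):=\cM(\xi^{k-1}_{x-}+\dd\ell,\dd x)$. For larger $\ell$, use an auxiliary independent noise, a different one for each $k$. The shifts are predictable and the intervals $(\xi^{k-1}_{x-},\xi^k_{x-}]$ are disjoint. Hence the Gaussian parts have the brackets of independent white noises, and the jump measures have the compensators of Poisson measures and no common jumps. The martingale characterization of Brownian motions and Poisson measures \cite[Theorem II.6.3]{IW} shows that the $\cM^k$ are independent noises. The last claim follows by subtracting the two equations \eqref{eq:sde}.
\end{proof}

\subsection{Hitting times}

Let $Z$ be a flow line of constant drift $d$, issued from $(z,0)$ under $\PP_z$, with $z>0$. Let $T$ be its hitting time of $0$, and set
\[
m(s):=\exp\Big(d\int_s^1v(y)\dd y\Big),\qquad h(z,s):=e^{-zv(s)}m(s),\qquad f_q(z):=\int_0^\infty e^{-qs}h(z,s)\,\dd s .
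\]

\begin{lemma}\label{l:hit}
If $d\notin\cI$, then $T=\infty$ a.s. If $d\in\cI$, then $T$ is a.s.\ finite, its law has no atom, and
\begin{equation}\label{eq:conv}
\E_z[m(s-T);\,T<s]=h(z,s)\qquad\text{for a.e. }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
The generator of $Z$ maps $e^{-\lambda z}$ to $(z\Psi(\lambda)-d\lambda)e^{-\lambda z}$. Hence $h(Z_t,s-t)$ is a local martingale for $t<\min(s,T)$. Since $\int_s^1v=o(v(s))$ as $s\to0$, we have $h(z,s)\to0$ as $s\to0$, uniformly in $z\ge\varepsilon$. Let $T_\varepsilon$ be the hitting time of $\varepsilon\in(0,z)$. Optional stopping gives $h(z,s)=\E_z[h(\varepsilon,s-T_\varepsilon);T_\varepsilon<s]$, and therefore $\E_z[e^{-qT_\varepsilon}]=f_q(z)/f_q(\varepsilon)$ for $q>0$. Letting $\varepsilon\to0$,
\begin{equation}\label{eq:fq}
\E_z[e^{-qT}]=f_q(z)/f_q(0).
\end{equation}
The denominator is finite exactly when $d\in\cI$. In that case \eqref{eq:fq} is the Laplace transform of \eqref{eq:conv}. Furthermore, $d\le\sigma^2/2$ by \eqref{eq:v}, so that $m(s)\ge1/s$ for $s\ge1$. Thus $\int^\infty m=\infty$, and \eqref{eq:fq} tends to $1$ as $q\to0$.

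It remains to show that $\phi(t):=\PP_z(T=t)$ vanishes. Drive the lines issued from $z$ and $z+\varepsilon$ by the same noise. Their difference has drift $0$, so for every $s>0$ their hitting times differ with probability at most $\PP_z(T\le s)+1-e^{-\varepsilon v(s)}$. Hence $\PP_{z+\varepsilon}(T=t)\to\phi(t)$ as $\varepsilon\to0$. On the other hand, $\PP_{z+\varepsilon}(T=t)=\E_{z+\varepsilon}[\phi(t-T_z)]$. Here $T_z>0$, and $T_z\to0$ in probability because $f_1(z+\varepsilon)/f_1(z)\to1$. Since $\phi$ is summable, $\phi(s)\to0$ as $s\uparrow t$. It follows that $\phi(t)=0$.
\end{proof}

Note that $\cI$ is a half-line which contains $(-\infty,0]$.

\begin{definition}
A profile $C=(x_0,c,d)$ consists of two levels $x_0<c$ and a deterministic step function $d$, which is nonnegative on $(x_0,c)$ and takes values in $\cI$ on $(c,\infty)$. We denote by $Z^C$ a flow line of drift $d$ issued from $(0,x_0)$, and by $\mu_C$ the law of $T^C:=\inf\{x\ge c:Z^C_x=0\}$.
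\end{definition}

If $d$ is constant above $c$, and $m$ corresponds to this constant, then \eqref{eq:laplace} and \eqref{eq:fq} give
\begin{equation}\label{eq:LT}
\E\big[e^{-q(T^C-c)}\big]=\frac{\int_0^\infty e^{-qs}m(s)\exp\big(-\int_{x_0}^cd(y)v(s+c-y)\dd y\big)\dd s}{\int_0^\infty e^{-qs}m(s)\,\dd s}.
\end{equation}

\begin{proposition}\label{p:volterra}
For every profile $C$, the law $\mu_C$ is the unique probability measure on $[c,\infty)$ which satisfies \eqref{eq:volterra}.
\end{proposition}

\begin{proof}
Write $Z$ and $T$ for $Z^C$ and $T^C$. Choose $c=y_0<y_1<\dots<y_k=\infty$ such that $d$ is constant on each $(y_j,y_{j+1})$. Let $y$ belong to this interval, and let $m$ and $h$ correspond to the value of $d$ there. The process
\[
M_t:=\exp\Big(-Z_t\,v(y-t)+\int_{x_0}^td(x)v(y-x)\dd x\Big)
\]
is a bounded martingale up to $\min(T,y_j)$. Hence $1=\E[M_T;T\le y_j]+\E[M_{y_j};T>y_j]$. On $[y_j,y)$, $M_t$ is a deterministic multiple of $h(Z_t,y-t)$. By the Markov property and \eqref{eq:conv}, the last expectation equals $\E[M_T;y_j<T<y]$ for a.e.\ $y$. This is \eqref{eq:volterra}.

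Suppose that two solutions agree on $[c,y_j)$, and let $F$ be the difference of their distribution functions. Subtracting the two equations and integrating in $y$, we get $\int_{y_j}^ym(y-t)F(t)\dd t=0$ for $y\in(y_j,y_{j+1})$. Since $m$ is positive and locally integrable, Titchmarsh's convolution theorem \cite{Ti} gives $F=0$ on $[y_j,y_{j+1})$. We conclude by induction on $j$.
\end{proof}

\section{Decomposition along finitely many flow lines}\label{s:cells}

\subsection{Cells and diagrams}\label{s:diagram}

Fix a finite family of lines satisfying \eqref{H}. The axis, which has drift $0$, and the line $Y$ are called \emph{walls}. A \emph{bundle} is a single line or a set of lines which have coalesced. We go through the levels in increasing order and maintain the list, from left to right, of the walls and bundles which are present. Initially the list contains only the axis. Two neighbours in the list bound a cell. Its width and its dimension are the differences, right minus left, of their positions and of their drifts. The cell is armed if its dimension is nonpositive or if one side is the target of the other. The list changes at two kinds of events.

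\emph{Starts.} At its starting level, a line is inserted next to the wall from which it is issued. This is the right side of the axis for $Y$ and for left and right lines, and the left side of $Y$ for returning lines. A new cell, of width $0$, opens between the line and the wall. The cell which was adjacent to the wall, if any, continues with the new line as its side. Lines with the same starting level are inserted one at a time: first those issued from the axis, by decreasing drift, then the returning lines, by increasing drift.

\emph{Closings.} An armed cell closes when its width hits $0$. If one side is the target of the other, the bundle is removed. Otherwise both sides are bundles, since a cell between two walls, or between a bundle and a wall which is not its target, has positive dimension. If the dimension is $0$, the two bundles merge; they are of the same kind by \eqref{H}. If it is negative, they exchange places and a new cell of width $0$ opens between them. In all cases the other cells continue, possibly with a new side.

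The list always gives the true order of the positions. Indeed, an unarmed cell has positive dimension, so that the comparison principle applies, and the width of an armed cell has no negative jumps. A cell is never armed at the level where it opens. Each closing decreases either the number of bundles or the number of pairs of bundles listed by decreasing drift, so the number of events is bounded. A \emph{diagram} is a sequence of events allowed by these rules, in which all the lines start and all are removed.

\begin{lemma}\label{l:armed}
\begin{enumerate}[(i)]
\item An armed cell stays armed until it closes, and its dimension belongs to $\cI$.
\item At positive levels, there is an armed cell between any bundle and its target.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The dimension of an armed cell is nonpositive, or is one of the numbers $\hd-\delta$, $\delta-\hd$, $\eta$ which we assumed to be in $\cI$. A side of an armed cell $C$ can change in three ways.

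First, this side may cross or merge with its other neighbour. Then the dimension of $C$ does not increase. If the opposite side of $C$ is the target of the old bundle, it is also the target of the new one. Indeed, by \eqref{H}, between the walls a bundle with a larger drift than a left bundle is a left bundle, and a bundle with a smaller drift than a returning bundle is returning. To the right of $Y$ there are only right bundles.

Second, this side may be a wall from which a line starts. As $C$ is armed, this wall is the target of the opposite side. After the start, $C$ has a left bundle on its left and a returning bundle on its right. Its dimension is negative by \eqref{H}.

Third, this side may be a bundle which is removed, and so replaced by its target. The target was not a side of $C$, so $C$ had nonpositive dimension. By \eqref{H}, the opposite side is then a bundle of the same kind, and it has the same target.

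(ii) Take the cell on the right of the rightmost left bundle, the cell on the left of the leftmost returning bundle, or the cell on the right of $Y$, according to the kind of the bundle.
\end{proof}

By (i), each cell $C$ which closes defines a profile, also denoted by $C$, in which the last dimension is extended up to $+\infty$. Given the diagram, the profile of $C_k$ depends only on $t_1,\dots,t_{k-1}$. Hence $\mu_{C_1}(\dd t_1)\cdots\mu_{C_n}(\dd t_n)$ makes sense as a product of kernels.

\subsection{The product formula}\label{s:product}

\begin{proposition}\label{p:product}
Assume \eqref{H}. Almost surely, the events form a diagram and each line is removed at its first meeting with its target. On the event that the diagram is $\mathfrak d$, the closing levels have law $\ind_{\Delta(\mathfrak d)}\,\mu_{C_1}(\dd t_1)\cdots\mu_{C_n}(\dd t_n)$.
\end{proposition}

\begin{proof}
For a cell $C$ which is present at level $x$, set
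\[
\nu_{C,x}(\dd z):=\PP(Z^C_x\in\dd z,\ T^C>x).
\]
The condition $T^C>x$ is omitted if $C$ has not been armed below $x$. This measure depends only on the history of $C$ below $x$. It is the Dirac mass at $0$ if $C$ opens at $x$. Otherwise it has no atom at $0$, by the remark following \eqref{eq:v}.

Fix a possible sequence of first $k$ events, containing $j$ closings, and let $x$ be the level of the last event. We claim that, when this sequence occurs, the closing levels and the widths just after the last event have joint law
\begin{equation}\label{eq:induction}
\prod_{i\le j}\mu_{C_i}(\dd t_i)\prod_{C\text{ present}}\nu_{C,x}(\dd z_C),
\end{equation}
restricted to the $(t_i)$ which are compatible with the sequence. This is clear for $k=1$. Assume that it holds for $k$. Let $x'\in[x,\infty]$ be the level of the next start. If $x'=x$, that start only adds a Dirac mass at $0$.

Let $x'>x$. We apply Lemma \ref{l:split} to the positions of the walls and bundles, from the stopping time $x$ until the next event. Given $\cF_x$, the widths coincide until that event with independent flow lines of constant drifts. Let $Q^C_s$ be the transition kernel of the flow line attached to $C$, killed at $0$ if $C$ is armed. For armed $C$, let $\lambda^C_z$ be the law of its hitting time of $0$ from $z$. The armed cells have positive width, so these laws have no atoms by Lemma \ref{l:hit}. Thus a.s.\ no two cells close together, and none closes at $x'$. The probability that the next event is the closing of $C$ at a level $x+s<x'$, the other widths being in $\dd z'$, is
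\begin{equation}\label{eq:step}
\lambda^C_{z_C}(\dd s)\prod_{C'\ne C}Q^{C'}_s(z_{C'},\dd z'_{C'}).
\end{equation}
The probability that the next event is the start at $x'$, with widths in $\dd z'$, is the product over all present cells $C$ of $Q^C_{x'-x}(z_C,\dd z'_C)$. We integrate these expressions against \eqref{eq:induction}. The integrals factorize, and the Markov property of each $Z^C$ gives
\[
\nu_{C',x}\,Q^{C'}_s=\nu_{C',x+s},\qquad\int\nu_{C,x}(\dd z)\,\lambda^C_z(\dd s)=\mu_C(x+\dd s).
\]
A cell which opens at the event contributes a Dirac mass at $0$. This proves \eqref{eq:induction} for $k+1$.

After the last start, Lemmas \ref{l:armed} and \ref{l:hit} show that a further closing occurs a.s.\ as long as a bundle remains. Hence the events form a diagram. At the end, the only cell present lies between the axis and $Y$. It has never been armed, so its factor in \eqref{eq:induction} has mass $1$. This gives the law of the closing levels.

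Finally, suppose that a line touches its target at some level $x\ge0$. All the cells between them have width $0$, which a.s.\ rules out $x=0$. One of these cells is armed by Lemma \ref{l:armed} (ii), so it closes at $x$. By \eqref{eq:induction}, all the other cells which were already present have positive width. The line is therefore adjacent to its target, and it is removed at $x$.
\end{proof}

Propositions \ref{p:volterra} and \ref{p:product} give the product formula of Theorem \ref{t:general}. In the BESQ case, $\mu_C$ has density $w(C)$ by Lemma \ref{l:fourier}, and Theorem \ref{t:product} follows.

\begin{remark}\label{r:positive}
In the BESQ case, each $\lambda^C_z$ has a positive density on $(0,\infty)$. By \eqref{eq:step}, every sequence of events allowed by the rules has positive probability, even if its closings are required to lie in prescribed successive intervals compatible with the starts.
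\end{remark}

\subsection{From returning lines to dual lines}

Here we are in the BESQ case. Let $p=(r,\delta)\in\sD$, and let $\widehat S_{x,\cdot}(\ell)$ be the line issued from $(\ell,x)$ in the ${\rm BESQ}^{2-\delta}$ flow killed at $0$. We use two facts from \cite[Propositions 2.8 and 2.10]{AWY}, the first of which is due to \cite{AHS}:
\begin{itemize}
\item $S^{*p}_x=\inf\{\ell\ge0:\widehat S_{x,r}(\ell)>0\}$;
\item if $\ell\ge S^{*p}_x$, then $\widehat S_{x,y}(\ell)>S^{*p}_y$ for all $y\in(x,r]$.
\end{itemize}

\begin{lemma}\label{l:VH}
For $0<x<r$, the events $\{V(p)\le x\}$, $\{Y_x\ge S^{*p}_x\}$ and $\{H(x,2-\delta)>r\}$ coincide a.s.
\end{lemma}

\begin{proof}
Let $R:=\widehat S_{x,\cdot}(Y_x)$ be the returning line. Since $2-\delta<\hd$, we have $R\le Y$. If $Y_x\ge S^{*p}_x$, then $Y\ge R>S^{*p}$ on $(x,r]$. Hence $V(p)\le x$ and $H(x,2-\delta)>r$. If $Y_x<S^{*p}_x$, then $R_r=0$. Moreover $V(p)>x$ by continuity, because $S^{*p}_r=0<Y_r$.
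\end{proof}

\section{Meeting of ordered flow lines}\label{s:ordered}

\subsection{Lines coming from the left}\label{s:left}

Fix $p=(r,\delta)\in\sL$. Let $\overline S$ be equal to $S^p$ up to $U(p)$, and to $Y$ afterwards. It is a flow line of drift
\[
\overline\delta=\delta\,\ind_{(r,U(p))}+\hd\,\ind_{(U(p),\infty)} .
\]
Lemma \ref{l:split}, applied to $0\le\overline S\le Y$, gives two independent noises. We call them $\cM^-$ for the region on the left of $\overline S$, and $\cM^+$ for the region between $\overline S$ and $Y$.

Let $q\preceq p$. By comparison, $U(q)\le U(p)$, and $\overline S\le S^q\le Y$ up to $U(q)$. Until that level, $S^q-\overline S$ and $Y-\overline S$ are driven by $\cM^+$ and have deterministic drifts. So $U(q)$ is a stopping time of $\cM^+$. Below level $r$, the noise $\cM^+$ agrees with $\cM$ between the axis and $Y$. Hence it also determines, up to level $r$, the line $Y$ and all left and returning lines stopped on their targets.

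Let $p'\succeq p$. By comparison, $U(p')\ge U(p)$, and $S^{p'}\le\overline S$ up to $U(p')$. Moreover,
\[
U(p')=\inf\{x\ge\max(r',U(p)):\ S^{p'}_x=\overline S_x\}.
\]
Until that level both lines are driven by $\cM^-$, and their drifts are functions of $U(p)$. Since $\cM^-$ is independent of $\cM^+$, pathwise uniqueness allows us to treat $U(p)$ as a constant when we condition on $\cM^+$. Therefore
\begin{equation}\label{eq:strong}
\text{the law of }\big(\overline S,\ (U(p'),\,p'\succeq p)\big)\text{ given }\cM^+\text{ depends only on }U(p).
\end{equation}
This proves the splitting property on $\sL$. Given $U(p)=z$, the difference $\overline S-S^{p'}$ is a flow line of deterministic drift. So $U(p')$ has law $\mu_C$ for the profile
\[
x_0=r,\qquad c=\max(z,r'),\qquad d=\delta\,\ind_{(r,z)}+\hd\,\ind_{(z,\infty)}-\delta'\,\ind_{(r',\infty)} .
\]
In the notation of Theorem \ref{t:left}, $d$ equals $\delta$ on $(r,b)$, $2g$ on $(b,c)$, and $\hd-\delta'$ above $c$. Lemma \ref{l:nb} now gives Theorem \ref{t:left} (ii).

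\subsection{Lines coming from the right}

Fix $p\in\sR$ and define $\overline S$ as before. We apply Lemma \ref{l:split} to $Y\le\overline S\le\infty$. For $q\preceq p$, we have $Y\le S^q\le\overline S$ up to $U(q)$. Hence $U(q)$, which is the first zero of $S^q-Y$ above level $0$, is a function of the first noise. For $p'\succeq p$, the difference $S^{p'}-\overline S$ is driven by the second noise until $U(p')$, which is its first zero at or above $U(p)$. Given $U(p)=z$, its drift is
\[
(\delta'+\kappa)\,\ind_{(r',r)}+(\delta'-\delta)\,\ind_{(r,z)}+(\delta'-\hd)\,\ind_{(z,\infty)} .
\]
The splitting property follows as in Section \ref{s:left}, which completes the proof of Theorem \ref{t:general}. Lemma \ref{l:nb} with $(x_0,b,c)=(r',r,z)$ gives Theorem \ref{t:rightdual} (i).

\subsection{Dual lines}

We reverse the levels, so that the lines indexed by $p$ become forward lines. In this orientation the argument works for every $\Psi$. Fix $\eta\in\cI$. In this subsection, for $p=(r,\delta)$ with $r>0$ and $\delta>\max(0,\eta)$, we let $S^p$ be the line of drift $\delta$ issued from $(0,-r)$. The parameters are ordered as on $\sD$.

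For $x\in(-r,0)$, let $R^{p,x}$ be the line of drift $\eta$ issued from $(S^p_x,x)$ and killed at $0$. Say that $x$ is \emph{good} for $p$ if $R^{p,x}$ is still alive at level $0$. We have $R^{p,x}\le S^p$. So for fixed $x<x'$, a.s., $x'$ is good if $x$ is. Let $\widetilde V(p)$ be the infimum of the good $x$ in a countable dense set, with $\inf\emptyset:=0$. Up to null sets, it does not depend on the dense set.

In the BESQ case, with $\eta=2-\hd$ and the noise $-\cW^*$, \cite[Proposition 4.7 (i)]{AWY} states that $x$ is good if and only if $x\ge-V(p)$. Thus $\widetilde V=-V$.

\begin{proposition}\label{p:dual}
The field $\widetilde V$ has the splitting property.
\end{proposition}

\begin{proof}
Fix $p$ and apply Lemma \ref{l:split} to $0\le S^p\le\infty$. For $q\preceq p$ we have $R^{q,x}\le S^q\le S^p$, so $\widetilde V(q)$ is a function of the first noise.

Let $p'\succeq p$, and let $x\in(-r',0)$ not be an atom of $\widetilde V(p)$. Let $\tau$ be the first level at which $R:=R^{p',x}$ meets $S^p$. It is a function of the second noise, and has law $\mu_C$ for the profile
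\begin{equation}\label{eq:dualprofile}
x_0=-r',\qquad c=x,\qquad d=\delta'\,\ind_{(-r',x)}+\eta\,\ind_{(x,\infty)}-\delta\,\ind_{(-r,\infty)} .
\end{equation}
Its only possible atom is $x$, so $\tau\ne\widetilde V(p)$ a.s. We claim that $x$ is good for $p'$ if and only if $\tau>\widetilde V(p)$.

If $\tau>0$, then $R$ is positive up to level $0$. If $\widetilde V(p)<\tau\le0$, choose a rational $x'\in(\widetilde V(p),\tau)$. It is good for $p$, and $R^{p,x'}_\tau\le S^p_\tau=R_\tau$. So $R$ survives by comparison. Suppose now that $\tau<\widetilde V(p)$. If $S^p_\tau=0$, then $R$ is killed at $\tau$. Otherwise $\tau>-r$, and we choose a rational $x'\in(\tau,\widetilde V(p))$. It is not good for $p$, and $R_{x'}\le S^p_{x'}$. So $R$ dies by comparison.

The claim shows that $\widetilde V(p')$ is a function of $\widetilde V(p)$ and of the second noise.
\end{proof}

In the BESQ case, take $x=-y$. The claim gives $\PP(V(p')\ge y\mid V(p)=z)=\mu_C((-z,\infty))$, with $C$ as in \eqref{eq:dualprofile}. Formula \eqref{eq:tail}, with $u=-z$ and $a=(\delta+\hd)/2$, completes the proof of Theorem \ref{t:rightdual}.

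\subsection{Necessity of the ordering}

We prove Theorem \ref{t:left} (iii). The condition is sufficient by (i). For the converse it is enough to treat $n=3$, and then to apply the result to all consecutive triples. Write $U_i:=U(p_i)$, $S^i:=S^{p_i}$ and $a_i:=(2-\hd+\delta_i)/2$. We assume that $U_1$ and $U_3$ are independent given $U_2$, and fix $x:=1+\max_ir_i$.

By \eqref{eq:gamma}, the hitting time $T$ of $0$ by a ${\rm BESQ}^{2-2a}$ process issued from $y$ satisfies, for a constant $K_a>0$,
\begin{equation}\label{eq:bounds}
\PP_y(T>t)\le K_a(y/t)^a,\qquad\PP_y(T>t)\sim K_a(y/t)^a\quad\text{as }t\to\infty .
\end{equation}
Its density is positive. It is at least a constant times $y^a$ for $y\le1$ and $t$ in a compact subset of $(0,\infty)$.

We also use the following observation.
\begin{quote}
$(*)$ If $p_i\not\preceq p_j$ for all $i$ in a set $I$, then $\PP(U_j<x<\min_{i\in I}U_i)>0$.
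\end{quote}
Indeed, let no cell close before these lines have all started. A line $i\in I$ lying on the right of line $j$ has $r_i\le r_j$, hence $\delta_i<\delta_j$. So line $j$ may cross all such lines and then meet $Y$, and Remark \ref{r:positive} applies.

\medskip
\noindent\emph{Step 1: we have $p_1\prec p_2$ or $p_3\prec p_2$.}
Suppose not. By symmetry, assume that $\delta_1>\delta_3$, or that $\delta_1=\delta_3$ and $r_1<r_3$. In the scenario of $(*)$ with $j=2$, we may then let line $1$ cross line $3$ if it lies on its left. So the event
\[
\{U_2<x<\min(U_1,U_3),\ S^3_x\le S^1_x\}\in\cF_x
\]
has positive probability. On this event $U_3\ge U_1$ by comparison. By \eqref{eq:bounds} and Fatou's lemma,
\[
\liminf_{u\to\infty}u^{a_1}\,\PP(U_2<x,\ U_1>u,\ U_3>u)>0 .
\]
On $\{U_2<x\}$, we have $\PP(U_1>u\mid U_2)\le K_{a_1}(u-x)^{-a_1}\E[Y_x^{a_1}\mid U_2]$. By conditional independence, the probability in the last display is at most
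\[
K_{a_1}(u-x)^{-a_1}\,\E\big[\E[Y_x^{a_1}\mid U_2]\ \PP(U_3>u\mid U_2)\big].
\]
This is $o(u^{-a_1})$ by dominated convergence, a contradiction.

From now on we assume that $p_1\prec p_2$ and, aiming at a contradiction, that $p_2\not\prec p_3$.

\medskip
\noindent\emph{Step 2: $p_1$ and $p_3$ are not comparable.}
Suppose that $p_i\prec p_j$ with $\{i,j\}=\{1,3\}$, so that $U_i\le U_j$. Since $p_2\not\preceq p_j$, the event $\{U_j<x<U_2\}$ has positive probability by $(*)$. So does $\{x<U_i,\ x<U_2\}$. Both events belong to $\cF_x$, so on each of them the law of $U_2$ is equivalent to Lebesgue measure on $(x,\infty)$. Hence, for a.e.\ $u>x$, both $\{U_j<x\}$ and $\{U_i>x\}$ have positive probability given $U_2=u$. These two events are disjoint, which contradicts conditional independence.

\medskip
\noindent\emph{Step 3: if $\{i,j\}=\{1,3\}$ and $p_i\prec p_2$, then $r_j\ge r_i$.}
Suppose that $r_j<r_i$. Let $E:=\{U_j\in J\}$ for a Borel set $J\subset(r_j,r_i)$. This event is determined by the noise $\cM^+$ attached to $p_i$ in Section \ref{s:left}. By \eqref{eq:strong} and our assumption,
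\[
\PP(E\mid U_i)=\PP(E\mid U_i,U_2)=\PP(E\mid U_2).
\]
By \eqref{eq:marg} and Theorem \ref{t:left} (ii), for every $M>r_2$, Lebesgue measure on $(r_i,M)\times(M,\infty)$ is absolutely continuous with respect to the law of $(U_i,U_2)$. Hence $\PP(E\mid U_i)$ is constant. It follows that, for a.e.\ $z\in(r_j,r_i)$, conditioning on $U_j=z$ does not change the law of $U_i$.

By \eqref{eq:gamma}, $U_i-r_i=Y_{r_i}/(2\gamma)$, where $\gamma$ is a gamma variable independent of $\cF_{r_i}$. The characteristic function of $\log\gamma$ does not vanish. So the conditioning does not change the law of $Y_{r_i}$ either. But by Section \ref{s:left} and \eqref{eq:besqlaplace}, the Laplace transform of $Y_{r_i}$ given $U_j=z$ is
\[
(1+2\lambda(r_i-r_j))^{-\delta_j/2}\,(1+2\lambda(r_i-z))^{(\delta_j-\hd)/2}.
\]
Unlike $(1+2\lambda r_i)^{-\hd/2}$, this function is regular at $\lambda=-1/(2r_i)$. This is a contradiction.

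\medskip
Steps 2 and 3 give $r_3>r_1$ and $\delta_3>\delta_1\ge\delta_2$. If we had $r_3\le r_2$, then $p_3\prec p_2$, and Step 3 would give $r_1\ge r_3$. Therefore $r_3>r_2$.

\medskip
\noindent\emph{Step 4: the case $r_1\le r_2<r_3$ and $\delta_2\le\delta_1<\delta_3$ is impossible.}
The event $F:=\{x<U_1<U_2\}$ has positive probability. Hence there are $k_0>0$ and a bounded set $J\subset(x,\infty)$ of positive Lebesgue measure such that $\PP(F\mid U_2)\ge k_0$ on $E:=\{U_2\in J\}$. For $0<\varepsilon<\frac12$, set
\[
t:=r_3+\varepsilon,\qquad A:=\{U_3\le t<U_2\}\in\cF_t,\qquad G:=Y_t-S^2_t .
\]
Conditional independence gives $\PP(A\cap F)\ge k_0\,\PP(A\cap E)$.

On $A\cap\{G\le1\}$, we have
\[
\PP(E\mid\cF_t)\ge k_1G^{a_2},\qquad\PP(F\mid\cF_t)\le k_2G^{a_2+\rho},
\]
with positive constants $k_1,k_2,\rho$ which do not depend on $\varepsilon$. The first inequality is the lower bound on the density of $T$. For the second, we may assume that $U_1>t$. Then $Y-S^1$ and $S^1-S^2$ evolve as independent BESQ processes, both at most $G$ at level $t$. The event $F$ forces the first one to stay positive up to $x$. By \eqref{eq:bounds}, we can take $\rho=a_1-a_2$ if $\delta_1>\delta_2$. If $\delta_1=\delta_2$, the second process has dimension $0$ and must stay positive too, so we can take $\rho=1$.

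Choose $g_0\in(0,1]$ with $k_2g_0^\rho\le k_0k_1/2$. Then $\PP(A\cap F)\le\frac{k_0}2\PP(A\cap E)+\PP(A,\,G>g_0)$, and therefore
\begin{equation}\label{eq:contradiction}
\frac{k_0k_1}2\,\varepsilon^{a_2}\,\PP(A,\ \varepsilon\le G\le2\varepsilon)\le\frac{k_0}2\,\PP(A\cap E)\le\PP(A,\ G>g_0).
\end{equation}
On the last event, $Y$ or $S^3$ oscillates by at least $g_0/2$ on $[r_3,r_3+\varepsilon]$. By the Burkholder--Davis--Gundy inequality, its probability is $O(\varepsilon^k)$ for every $k$.

We now bound the left-hand side from below. On $\{U_2>r_3\}$, the pair $(S^2_{r_3},\,Y_{r_3}-S^2_{r_3})$ has a product density by Lemma \ref{l:split}. The first factor is a gamma density of shape $\delta_2/2$. The second is a mixture of transition densities of a killed BESQ process, so it is bounded below near $0$ by the fact recalled after \eqref{eq:gamma}. On $[\varepsilon,2\varepsilon]^2$ and for small $\varepsilon$, the density is thus at least a constant times $\varepsilon^{\delta_2/2-1}$. Given that the pair equals $(\varepsilon y_1,\varepsilon y_2)$, the probability of $A\cap\{\varepsilon\le G\le2\varepsilon\}$ does not depend on $\varepsilon$, by scaling. It is positive by \eqref{eq:step}, since line $3$ may cross line $2$ and then meet $Y$. Hence the left-hand side of \eqref{eq:contradiction} is at least a constant times $\varepsilon^{a_2+1+\delta_2/2}$. This is a contradiction for small $\varepsilon$, and Theorem \ref{t:left} is proved.\qed

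\section{Application to skew Brownian motions}\label{s:skew}

Take $\kappa=2$. By \cite[Propositions 5.4 and 5.5]{AWY}, there is a white noise $\cW$, constructed from $B$ and independent of the choice of $(r,\beta)$, such that a.s.
\begin{equation}\label{eq:dictionary}
\Lambda(r,\beta)=U\Big(r,\frac1\beta-1\Big)\quad\text{if }\beta>0,\qquad\Lambda(r,\beta)=V\Big(r,\frac1{|\beta|}+1\Big)\quad\text{if }\beta<0<r .
\end{equation}
The meeting time is finite exactly when these parameters lie in $\sL\cup\sR$, respectively in $\sD$.

\begin{proof}[Proof of Theorem \ref{t:skew}]
(i) By \eqref{eq:VH}, the returning lines which we need have drifts $1-1/|\beta|<0$. The left lines have positive drifts, so \eqref{H} holds.

(ii) Take $r=r'$ in Theorem \ref{t:rightdual} (ii). By the inversion formula used in Lemma \ref{l:fourier}, the right-hand side is the probability that $(r-y)\gamma_{(\delta'-\delta)/2}>(y-z)\gamma'_{(\delta+\hd)/2}$. So, given the values of $V(r,\cdot)$ up to $\delta$,
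\[
\frac{r-V(r,\delta')}{r-V(r,\delta)}\sim\cB\Big(\frac{\delta+\hd}2,\frac{\delta'-\delta}2\Big).
\]
With \eqref{eq:marg} and the beta--gamma algebra, this shows that $\delta\mapsto r-V(r,\delta)$ is distributed as $\delta\mapsto r\gamma'_{\hd/2}/\gamma'_{(\delta+\hd)/2}$.

By Lemma \ref{l:VH}, $\delta(r-V(r,\delta))\ge y$ if and only if $Y_{r-y/\delta}\ge S^{*p}_{r-y/\delta}$. The last variable is distributed as $\frac{2y}\delta\gamma_{\delta/2}$, which tends to $y$ as $\delta\to\infty$. Hence $\delta(r-V(r,\delta))\to Y_r$ in probability. The identity in law therefore holds jointly with $Y_r=2r\gamma'_{\hd/2}$.

Next, let $(r,\delta_1),\dots,(r,\delta_n)\in\sL$ with $\delta_1>\dots>\delta_n$. Set
\[
a_k:=\frac{2-\hd+\delta_k}2,\qquad G_k:=\frac{Y_r}{2(U(r,\delta_k)-r)} .
\]
By \eqref{eq:VH}, $V(r,\cdot)$ is determined by the returning lines up to level $r$. By \eqref{eq:gamma}, $G_1$ is a gamma variable of shape $a_1$, independent of $(Y_r,V(r,\cdot))$. By \eqref{eq:strong} and Theorem \ref{t:left} (ii), $G_{k+1}/G_k$ has law $\cB(a_{k+1},a_k-a_{k+1})$ and is independent of $(Y_r,V(r,\cdot),G_1,\dots,G_k)$. Thus $(G_k)$ is distributed as $(\gamma_{a_k})$ and is independent of $(Y_r,V(r,\cdot))$. Finally, under \eqref{eq:dictionary}, we have $(2-\hd+\delta)/2=1-s(\beta)$ for $\beta>0$, and $(\delta+\hd)/2=s(\beta)$ for $\beta<0$.
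\end{proof}

\appendix

\section{Hitting times for a piecewise constant dimension}\label{s:app}

We are in the BESQ case. For a profile $C$, formula \eqref{eq:laplace} reads
\begin{equation}\label{eq:besqlaplace}
\E\big[e^{-\lambda Z^C_c}\big]=\exp\Big(-\int_{x_0}^c\frac{\lambda\,d(y)}{1+2\lambda(c-y)}\,\dd y\Big).
\end{equation}
Let $\gamma_a$ and $\gamma'_a$ denote independent gamma variables of shape $a$. For $a>0$, the hitting time $T$ of $0$ by a ${\rm BESQ}^{2-2a}$ process issued from $y$ satisfies
\begin{equation}\label{eq:gamma}
T\overset{d}{=}\frac y{2\gamma_a}.
\end{equation}
The transition density from $y$ to $z$ of this process killed at $0$ equals the transition density from $z$ to $y$ of ${\rm BESQ}^{2+2a}$. In particular it has a positive limit as $z\to0$. See \cite{GY} for these facts.

\begin{lemma}\label{l:fourier}
Let $C$ be a profile and $u>c$. With $x_j$, $e_j$ and $a$ as in \eqref{eq:weight}, set
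\[
\varphi(s):=(1+is(u-c))^{-a}\prod_{j=0}^m(1+is(x_j-c))^{-e_j}.
\]
Then
\begin{equation}\label{eq:tail}
\mu_C((u,\infty))=\frac12+\frac1\pi\int_0^\infty{\rm Im}\,\varphi(s)\,\frac{\dd s}s,
\end{equation}
and $\mu_C$ has density \eqref{eq:weight} on $(c,\infty)$.
\end{lemma}

\begin{proof}
Let $Z$ be a ${\rm BESQ}^d$ process with constant $d<2$, and let $Z^*$ be a non-killed ${\rm BESQ}^{2-d}$ process. The duality of \cite{AHS}, stated in \cite[Proposition 2.8]{AWY}, gives
\[
\PP_y(Z_t>b,\ T>t)=\PP_b(Z^*_t<y),\qquad y,b\ge0,\quad t>0 .
\]
We apply it successively on the subintervals of $(c,u)$ where $d$ is constant, from the top down. This gives $\PP(T^C>u)=\PP(Z^C_c>D)$. Here $D$ is independent of $Z^C_c$, and is the value at level $c$ of a BESQ process of dimension $2-d(\cdot)$ running downwards from $(0,u)$. By \eqref{eq:besqlaplace} and its analogue for $D$,
\[
\E\big[e^{is(Z^C_c-D)/2}\big]=\exp\Big(\int_{x_0}^u\frac{d(y)}2\,\frac{is\,\dd y}{1+is(y-c)}-\int_c^u\frac{is\,\dd y}{1+is(y-c)}\Big).
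\]
An integration by parts shows that this is $\varphi(s)$. The variable $Z^C_c-D$ has a density, so \eqref{eq:tail} is the inversion formula of Gil-Pelaez \cite{GP}. Since $2-d$ is positive just above $c$, the variable $D$ has an independent gamma summand. Hence $|\varphi(s)|=O(|s|^{-\epsilon})$ for some $\epsilon>0$, locally uniformly in $u$. Between the jumps of $d$, we may therefore differentiate \eqref{eq:tail} in $u$ under the integral sign. This gives \eqref{eq:weight}.
\end{proof}

The dimension of a cell is positive below $c$, so in that case $\mu_C$ has no atom at $c$.

\begin{lemma}\label{l:nb}
Let $x_0\le b<c$, $\theta>0$, $g\ge0$ and $a>0$. Suppose that $d$ equals $2\theta$ on $(x_0,b)$, $2g$ on $(b,c)$, and $2-2a$ above $c$. Then
\[
\frac{c-b}{T^C-b}\sim\cB(a,g+N),\qquad N\sim\NB\Big(\theta,\frac{b-x_0}{c-x_0}\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho:=\frac{b-x_0}{c-x_0}$ and $s:=(1+2\lambda(c-b))^{-1}$. By \eqref{eq:besqlaplace},
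\[
\E\big[e^{-\lambda Z^C_c}\big]=s^g\Big(\frac{1+2\lambda(c-b)}{1+2\lambda(c-x_0)}\Big)^\theta=s^g\Big(\frac{1-\rho}{1-\rho s}\Big)^\theta=\E\big[s^{g+N}\big].
\]
So $Z^C_c$ is distributed as $2(c-b)\gamma'_{g+N}$, with $\gamma'_0=0$. By \eqref{eq:gamma}, $T^C-c$ is distributed as $(c-b)\gamma'_{g+N}/\gamma_a$, which is the claim.
\end{proof}

\end{document}
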